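\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\left|#1\right>}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Entanglement, interference and a sharp coupling principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Hara has described multiple-slit interference by attaching rotated
spin-correlated states to pairs of slits. His description rests on a
coupling principle, according to which perfect isotropic correlations
occur only in pairs. We prove a sharp form of this principle that
covers imperfect correlations, arbitrary spin, groups of any size, and
any number of simultaneous detections. For every quantum state there
is one classical random choice of disjoint groups that bounds all the
joint detection probabilities. The single-pair case extends the
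Apte--Parekh--Sud matching bound, recently proved for qubits, to
arbitrary entangled states, and removes the factor $5/4$ from the best
known bound for qudits. For maximally entangled pairs we determine the
attainable joint probabilities exactly, and show that O'Hara's family
of states, with one rotation per slit, is always optimal.
\end{abstract}

\maketitle

\subsection{Description of the problem}

Consider an interferometer with $n$ slits, and associate a spin with
each slit. O'Hara \cite{ohara} describes the interference due to slits
$i$ and $j$ by the state
\begin{equation}
\ket{\psi_{ij}}=[\mathcal R(\alpha_i)\otimes\mathcal R(\alpha_j)]\,\mathbf u,
\qquad
\mathbf u=\frac{\ket{+}\ket{+}+\ket{-}\ket{-}}{\sqrt2},
\qquad \mathcal R(\alpha)=e^{i\alpha\sigma_y}.
\label{pair}
\end{equation}
He invokes the coupling principle to reduce several slits to pairs,
and shows that rotations carry the state of one pair into that of any
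other. The same principle, however, forbids two overlapping pairs from
being in such states at the same time. It does not say how closely
they can approach them, what happens when several pairs are observed
together, or whether a similar rule governs groups of three or more
slits.

The first question belongs to the study of monogamy of entanglement.
Let each site have dimension $d$, let $P_e$ project onto a maximally
entangled state of the pair $e$, and choose weights $w_e\ge0$. Write
$W$ for their sum and $\nu_w$ for the largest weight of a matching,
that is, of a set of disjoint pairs. Pairs sharing one site were
treated in \cite{kkr,agm}, and matchings were used to bound general
sums in \cite{lp}. For qubits, with the singlet on every pair or with
$\mathbf u$ on every pair, Apte, Parekh and Sud \cite{aps} conjectured
that
\begin{equation}
\sum_e w_e\tr(\rho P_e)\le\tfrac12(W+\nu_w)
\label{aps}
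\end{equation}
for every state $\rho$. This was proved by Bakshi, Basu, Kothari and
Li \cite{bbkl}. For general $d$, with unrelated maximally entangled
states on the pairs, the best matching bound known to us is that of
Jorquera \emph{et al.} \cite{jkksw}:
\begin{equation}
\sum_e w_e\tr(\rho P_e)\le\frac Wd+\frac54\,\frac{d-1}{d}\,\nu_w .
\label{jor}
\end{equation}
Exact values are known for equal weights and identical states on
complete and complete bipartite graphs \cite{all,jsz}. All these
results test one pair at a time. Joint tests have been bounded through
overlaps of projectors in repeated monogamy and cloning games
\cite{tfkw,ecs,nf}, which have a special geometry but allow more
general operations than we do.

We answer the three questions as follows. Theorem \ref{main} bounds
all joint tests on arbitrary groups, with a dependence on the number
of groups that cannot be improved. Theorem \ref{exact} gives the exact
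answer for maximally entangled pairs. We then translate the results
into statements about fringes.

\subsection{Correlated states}

There are $n$ sites, each with a finite-dimensional Hilbert space. Fix
a family $E$ of sets of sites, called \emph{groups}. We assume that
every group has at least two sites and that no group contains another.
For example, $E$ may consist of all pairs, or of all triples. A
\emph{packing} is a set, possibly empty, of pairwise disjoint groups.

For each group fix a number $0<\lambda_e<1$. A unit vector $\psi$ on
the sites of $e$ is \emph{admissible} if its reduced state on every
nonempty proper subset of $e$ has largest eigenvalue at most
$\lambda_e$. We assume that each group has an admissible vector. For a
pair of $d$-level sites and $\lambda_e=1/d$, the admissible vectors
are the maximally entangled states. The qubit GHZ states are
admissible with $\lambda_e=1/2$. A state that is a product across some
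cut of $e$ is found in an admissible $\psi$ with probability at most
$\lambda_e$, so $\lambda_e$ is the usual threshold for certifying
genuine multipartite entanglement \cite{bou}.

A \emph{test} on a packing $S$ is a projector
$P=\bigotimes_{e\in S}|\psi_e\rangle\langle\psi_e|$, extended by the
identity to the other sites, in which every $\psi_e$ is admissible.
For a state $\rho$, put
\[
F_S(\rho)=\max\{\tr(\rho P):P\text{ is a test on }S\},
\qquad F_e=F_{\{e\}} .
\]
The vectors are optimized separately for each $S$. No relation between
the states used for different groups is assumed.

\subsubsection{A general coupling principle:}

For a set $D$ of groups, let $\Lambda(D)=\prod_{e\in D}\lambda_e$. Let
$\mu(D)=\max_{e\in D}\lambda_e$ if $|D|$ is odd, and $\mu(D)=1$ if
$|D|$ is even. Define
\[
K(D)=\sqrt{\Lambda(D)\,\mu(D)} .
\]
Thus $K(\emptyset)=1$ and $K(\{e\})=\lambda_e$. If all thresholds
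equal $\lambda$, then $K(D)=\lambda^{\lceil|D|/2\rceil}$. Checking the
possible parities gives
\begin{equation}
K(D)K(D')\le K(D\cup D')\qquad\text{when }D\cap D'=\emptyset .
\label{super}
\end{equation}

\begin{theorem}\label{main}
For every state $\rho$ there is a probability distribution $\pi$ on
packings $M$ such that, for all packings $S$ simultaneously,
\begin{equation}
F_S(\rho)\le\sum_M\pi_M\,K(S\setminus M).
\label{principle}
\end{equation}
\end{theorem}

In other words, the detection probabilities are bounded as though the
sites had been coupled into definite disjoint groups before the test
was chosen. A coupled group costs nothing, one uncoupled group costs
its threshold $\lambda_e$, and several uncoupled groups cost an
exponentially small factor.

To see what this means for single groups, define the normalized excess
over the threshold,
\[
x_e=\frac{\max(F_e-\lambda_e,0)}{1-\lambda_e}.
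\]
The \emph{packing polytope} is the convex hull of the indicator
vectors of the packings.

\begin{corollary}\label{poly}
As $\rho$ ranges over all states, the convex hull of the vectors
$(x_e)_{e\in E}$ is exactly the packing polytope. In particular, for
all $w_e\ge0$,
\begin{equation}
\sum_e w_eF_e\le\sum_e w_e\lambda_e+\max_M\sum_{e\in M}w_e(1-\lambda_e).
\label{first}
\end{equation}
\end{corollary}

\noindent\emph{Proof.}
Taking $S=\{e\}$ in (\ref{principle}) gives $x_e\le\pi(e\in M)$, and
hence (\ref{first}). If each group is deleted from $M$ with a suitable
probability, we obtain a random packing that contains $e$ with
probability exactly $x_e$. So $x$ lies in the polytope.

Conversely, given $M$, put an admissible vector on each of its groups
and a product state on the remaining sites. Then $x_e=1$ for $e\in M$.
A group $e\notin M$ is not contained in any member of $M$, so its state
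is a product across some cut, and $x_e=0$. Every vertex of the polytope
therefore occurs. \done

\medskip
For pairs, Edmonds' description of the matching polytope \cite{edm}
makes the list of constraints explicit. Besides $x\ge0$, they are
$\sum_jx_{ij}\le1$ for every site $i$, and
$\sum_{e\subseteq U}x_e\le(|U|-1)/2$ for every set $U$ of odd size.
With $\lambda_e=1/d$, inequality (\ref{first}) is (\ref{jor}) with
$5/4$ replaced by the optimal constant $1$, and for $d=2$ it contains
(\ref{aps}). The original coupling principle is the extreme case
$x_e=1$, which forces $x_f=0$ for every other group $f$ meeting $e$.

The bound for joint tests is also optimal. Take pairs with
$\lambda=1/d$, and suppose that (\ref{principle}) always holds with
$K(D)$ replaced by $\kappa(|D|)$, where
$\kappa(j)\le d^{-\lceil j/2\rceil}$ for every $j\ge0$. Given $j\ge1$,
let $E=S\cup S'$, where $S$ and $S'$ are matchings of size $j$ whose
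union consists of $\lfloor j/2\rfloor$ disjoint four-cycles and, if $j$
is odd, a separate path with two edges. Let $P$ and $P'$ be the tests
on $S$ and $S'$ that use
\[
\Phi=d^{-1/2}\sum_{a=1}^d\ket a\ket a
\]
on each pair. Each component contributes a factor $1/d$ to the
operator norm $\|PP'\|$, so
\[
\|P+P'\|=1+\|PP'\|=1+d^{-\lceil j/2\rceil}.
\]
On the other hand,
$\kappa(|S\setminus M|)+\kappa(|S'\setminus M|)$ equals
$\kappa(0)+\kappa(j)$ if $M$ is $S$ or $S'$, and is at most $2/d\le1$
otherwise. Hence $\kappa(0)=1$ and $\kappa(j)=d^{-\lceil j/2\rceil}$.
No value of the function can be lowered.

\subsubsection{Joint detection:}

We now derive Theorem \ref{main}. The main step is to bound the
overlap of two joint tests. The first estimate in the proof,
(\ref{oneside}), has an analogue for Bell pairs in the directional
bound of Naig and Fenner \cite{nf}. The further gain for odd packings
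is what makes the theorem sharp.

\begin{lemma}\label{overlap}
Let $P$ and $Q$ be tests on packings $A$ and $B$. Suppose that every
member of either packing meets a member of the other. Then
\[
\|PQ\|^2\le K(A\setminus B)\,K(B\setminus A).
\]
\end{lemma}

\noindent\emph{Proof.}
A group in $A\cap B$ meets no other group of $A\cup B$, and contributes
a tensor factor of norm at most one to $PQ$. Remove these groups, and
join two of the remaining groups when they meet. The operator $PQ$ is
a tensor product over the components of this graph. By (\ref{super})
it is enough to treat one component. We therefore assume that $A$ and
$B$ are nonempty and have no common member, and that the graph is
connected. Sites covered by neither packing may be ignored.

Let $\psi_e$, $e\in A$, and $\psi_f$, $f\in B$, be the test vectors.
There is a unit vector $\xi$ on the sites not covered by $A$, and a
unit vector $\eta$ on the sites not covered by $B$, such that
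\begin{equation}
\|PQ\|=\Big|\Big\langle\xi\otimes\bigotimes_{e\in A}\psi_e\ \Big|\
\eta\otimes\bigotimes_{f\in B}\psi_f\Big\rangle\Big| .
\label{contraction}
\end{equation}
A vector on no sites is a scalar. Add $\xi$ and $\eta$ to the graph as
vertices, again joining vertices that share a site. Every site belongs
to exactly one vertex of $A\cup\{\xi\}$ and one vertex of
$B\cup\{\eta\}$, so the graph is bipartite. Every member of $A\cup B$
has at least two neighbors, because it meets a group of the other
packing and is not contained in that group.

Put the vertices in any linear order. Regard each vector in
(\ref{contraction}), conjugated if it stands on the left, as a linear
map from the sites it shares with earlier vertices to the sites it
shares with later ones. The inner product is the composition of these
maps, each tensored with an identity. Every map has Hilbert--Schmidt
norm one, and so operator norm at most one. Call $e\in A\cup B$
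\emph{inner} if it has both an earlier and a later neighbor. By
admissibility, the map of an inner $e$ has norm at most
$\sqrt{\lambda_e}$. Consequently, for every order,
\begin{equation}
\|PQ\|^2\le\prod_{e\text{ inner}}\lambda_e .
\label{order}
\end{equation}

First order $B\cup\{\eta\}$ arbitrarily, insert each member of $A$
between two of its neighbors, and put $\xi$ anywhere. All members of
$A$ are then inner, so
\begin{equation}
\|PQ\|^2\le\Lambda(A).
\label{oneside}
\end{equation}
When $|B|$ is odd we try to make a member of $B$ inner as well. There
are three cases.

(i) Some $f\in B$ is adjacent to $\xi$. Choose a neighbor $e\in A$ of
$f$, and a neighbor $g\ne f$ of $e$. Begin with the order
$\xi<f<e<g$. Append the rest of $B\cup\{\eta\}$, and insert the rest of
$A$ as before. Then $f$ and all members of $A$ are inner.

(ii) There is a path $g,e,f,e',g'$ on five distinct vertices, with
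$f\in B$ and $e,e'\in A$. Begin by ordering these vertices along the
path, and complete the order in the same way. Again $f$ and all
members of $A$ are inner.

(iii) Neither (i) nor (ii) holds. Fix $f\in B$. It has at least two
neighbors, all in $A$, and each of them has a neighbor other than $f$.
Since (ii) fails, these other neighbors all coincide with a single
vertex $g$. If $g\in B$, the same reasoning applies to $g$, and shows
that every neighbor of $g$ is adjacent only to $g$ and $f$.
Connectedness then gives $B=\{f,g\}$, which is impossible for odd
$|B|$. Hence $g=\eta$ and $B=\{f\}$. Moreover $|A|\ge2$, and every
member of $A$ is adjacent to both $f$ and $\eta$.

In case (iii) we prove the lemma directly. Let $e_0\in A$ have the
largest threshold. Put $e_0$ first, then $f$, then the rest of $A$, and
then $\eta$ and $\xi$. By (\ref{order}),
$\|PQ\|^2\le\lambda_f\,\Lambda(A\setminus\{e_0\})$. The product
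$\Lambda(A\setminus\{e_0\})$ has at least one factor, and at least two
if $|A|$ is odd, so it is at most $\lambda_{e_0}\mu(A)$. Its square is
therefore at most $\Lambda(A)\mu(A)=K(A)^2$. Since $\lambda_f=K(B)$,
the lemma holds in this case.

The same argument applies with $A$ and $B$ interchanged. If case (iii)
arises in neither direction, we have shown that
\[
\|PQ\|^2\le\Lambda(A)\,\mu(B)\qquad\text{and}\qquad
\|PQ\|^2\le\Lambda(B)\,\mu(A).
\]
The geometric mean of these two bounds is $K(A)K(B)$. \done

\medskip
Next we pass from two tests to any number of them. The idea of fixing
one term, deleting its sites, and using induction on what remains
comes from \cite{bbkl}, where each term is a single pair of qubits.

\medskip\noindent\emph{Proof of Theorem \ref{main}.}
We claim that for any finite list of tests $P_t$ on packings $S_t$,
with repetitions allowed, and for any weights $w_t\ge0$, the operator
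$H=\sum_tw_tP_t$ satisfies
\begin{equation}
\|H\|\le\beta:=\max_M\sum_tw_tK(S_t\setminus M).
\label{norm}
\end{equation}
We use induction on $|E|$. A test on the empty packing is the identity
and adds its weight to both sides. Such tests may be discarded, which
also settles the case $E=\emptyset$.

Fix indices $s$ and $t$, possibly equal. Let $B_{st}$ be the set of
members of $S_t$ that meet a member of $S_s$, and let $P_t^{(s)}$ be
the factor of $P_t$ belonging to $S_t\setminus B_{st}$. With $A=B_{ts}$
and $B=B_{st}$ we can write
\[
P_s=P_A\,P_s^{(t)},\qquad P_t=P_B\,P_t^{(s)},
\]
where $P_A$ and $P_B$ are tests on $A$ and $B$ satisfying the
hypothesis of Lemma \ref{overlap}. For any vector $\zeta$, that lemma
and the arithmetic-geometric mean inequality give
\[
2|\langle\zeta|P_AP_B|\zeta\rangle|
\le2\|P_AP_B\|\,\|P_A\zeta\|\,\|P_B\zeta\|
\le K(B\setminus A)\|P_A\zeta\|^2+K(A\setminus B)\|P_B\zeta\|^2 .
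\]
Thus $P_AP_B+P_BP_A\le K(B\setminus A)P_A+K(A\setminus B)P_B$. The
projectors $P_s^{(t)}$ and $P_t^{(s)}$ act on disjoint sets of sites,
neither of which meets a member of $A\cup B$. Multiplying by their
product, and using $B\setminus A=B_{st}\setminus S_s$, we obtain
\[
P_sP_t+P_tP_s\le K(B_{st}\setminus S_s)\,P_sP_t^{(s)}
+K(B_{ts}\setminus S_t)\,P_tP_s^{(t)} .
\]
Now multiply by $w_sw_t/2$ and sum over $s$ and $t$:
\begin{equation}
H^2\le\sum_sw_sP_sH_s,\qquad
H_s=\sum_tw_tK(B_{st}\setminus S_s)\,P_t^{(s)} .
\label{square}
\end{equation}

The operator $H_s$ is a weighted sum of tests that use only groups
disjoint from all members of $S_s$. Since $S_s$ is nonempty, these
groups form a smaller family. By induction there is a packing $M_s$ of
such groups for which
\[
\|H_s\|\le\sum_tw_tK(B_{st}\setminus S_s)\,
K\big((S_t\setminus B_{st})\setminus M_s\big)
\le\sum_tw_tK\big(S_t\setminus(S_s\cup M_s)\big)\le\beta .
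\]
The second inequality is (\ref{super}), because the two sets on its
left partition $S_t\setminus(S_s\cup M_s)$. The third holds because
$S_s\cup M_s$ is a packing. As $H_s$ commutes with $P_s$, inequality
(\ref{square}) yields $H^2\le\beta H$. This proves (\ref{norm}).

Finally we use a standard separation argument. If
$C\subset\mathbb R^N$ is compact and convex, and
$w\cdot f\le\max_{c\in C}w\cdot c$ for every $w\ge0$, then $f\le c$
coordinatewise for some $c\in C$. Otherwise a hyperplane would separate
$f$ from the closed convex set $C-\mathbb R_+^N$, and its normal would
be nonnegative. Let $f=(F_S)_S$, and let $C$ be the convex hull of the
vectors $(K(S\setminus M))_S$. Applying (\ref{norm}) to an optimal test
for each $S$ verifies the hypothesis, and the conclusion is
(\ref{principle}). \done

\subsubsection{Paired states:}

For pairs, the inequality can be refined to an exact description. Let
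$E$ consist of all pairs, with a common threshold $\lambda$. If $n$ is
odd, add an idle site on which no test acts. In this subsection $M$
ranges over the perfect matchings of all the sites, and $S$ over the
matchings of the original sites.

Superimposing $S$ and $M$ produces alternating cycles and paths. A pair
belonging to both counts as a cycle, and each path begins and ends
with a pair of $M$. Let $c(S,M)$ be the number of cycles. Let $S*M$ be
the perfect matching that consists of $S$ and, for each path, the pair
formed by its two ends. Given weights $w_S\ge0$, define the
nonnegative matrix
\begin{equation}
T_{M'M}=\sum_{S:\ S*M=M'}w_S\,\lambda^{|S|-c(S,M)},
\label{matrix}
\end{equation}
and let $r(w)$ be its spectral radius. The size of $T$ does not depend
on the dimensions of the sites.

\begin{theorem}\label{exact}
Every state satisfies $\sum_Sw_SF_S\le r(w)$ for all $w\ge0$.

Suppose further that all sites have dimension $d$ and that
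$\lambda=1/d$. Fix any unitaries $U_1,\dots,U_n$, and let $Q_S$ be the
test on $S$ that uses $(U_i\otimes U_j)\Phi$ on the pair $ij$. Then the
following conditions on a list of numbers $(f_S)$ are equivalent:
\begin{enumerate}
\item[(a)] Some state $\rho$ has $F_S(\rho)\ge f_S$ for all $S$.
\item[(b)] Some state $\sigma$ has $\tr(\sigma Q_S)\ge f_S$ for all $S$.
\item[(c)] $\sum_Sw_Sf_S\le r(w)$ for all $w\ge0$.
\end{enumerate}
\end{theorem}

For $d=2$ and $U_i=\mathcal R(\alpha_i)$, the tests $Q_S$ are built
from the states (\ref{pair}). These states are therefore extremal.
Whatever joint probabilities can be reached with independently chosen
rotations for every pair, and for every joint test, can be matched or
exceeded with one rotation per slit.

Since $r(w)$ is at most the largest column sum of $T$, separation also
provides a distribution $\pi$ with
\[
F_S\le\sum_M\pi_M\,\lambda^{|S|-c(S,M)}\qquad\text{for all }S.
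\]
This refines Theorem \ref{main} for pairs with a common threshold.
Indeed, every cycle other than a common pair contains at least two
members of $S\setminus M$, so
$|S|-c(S,M)\ge\lceil|S\setminus M|/2\rceil$.

For identical states on the pairs, the rule $M\mapsto S*M$ is familiar
from loop and valence-bond methods \cite{an,san}. To handle unrelated
states, we construct a norm in which the same rule survives as an
inequality.

\medskip\noindent\emph{Proof.}
Regard a vector $\chi$ on two sites as a matrix, with operator norm
$\|\chi\|$ and Hilbert--Schmidt norm $\|\chi\|_2$. Call it a
\emph{bond} if $\|\chi\|\le1$ and $\|\chi\|_2\le\lambda^{-1/2}$. An
admissible $\psi$ has $\|\psi\|\le\sqrt\lambda$ and $\|\psi\|_2=1$, so
it is $\sqrt\lambda$ times a bond. An \emph{$M$-vector} is a tensor
product of bonds on the pairs of $M$.

Apply a test $P$ on $S$ to an $M$-vector $\Xi$. This contracts the
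bonds with the conjugated test vectors along the paths and cycles, and
then inserts the test vectors on $S$. We suppress transpositions, which
change neither norm. A path containing $l\ge0$ members of $S$ leaves
the matrix $\chi_0\bar\psi_1\chi_1\cdots\bar\psi_l\chi_l$ on its ends.
Its operator norm is at most $\lambda^{l/2}$, and its Hilbert--Schmidt
norm is at most $\lambda^{l/2}\|\chi_0\|_2$. It is thus
$\lambda^{l/2}$ times a bond. A cycle containing $l\ge1$ members of $S$
leaves a scalar, which satisfies
\[
|\tr(\bar\psi_1\chi_1\cdots\bar\psi_l\chi_l)|
\le\|\psi_1\|_2\,\|\chi_1\|_2\,\lambda^{(l-1)/2}\le\lambda^{l/2-1}.
\]
The inserted test vectors supply a further factor $\lambda^{|S|/2}$.
Altogether,
\begin{equation}
P\,\Xi=\gamma\,\Xi',\qquad|\gamma|\le\lambda^{|S|-c(S,M)},
\label{rule}
\end{equation}
where $\Xi'$ is an $(S*M)$-vector.

Fix $z>r(w)$ and form the row vector $y=\mathbf 1\sum_{k\ge0}z^{-k}T^k$,
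where $\mathbf 1$ is the row of ones. Its entries are at least one, and
$yT\le zy$. For a vector $\Psi$ of the whole system, define
\[
\|\Psi\|_y=\inf\Big\{\sum_j|a_j|\,y_{M_j}:\
\Psi=\sum_ja_j\Xi_j,\ \ \Xi_j\text{ an }M_j\text{-vector}\Big\},
\]
the sums being finite. The $M$-vectors include all products of unit
vectors, and their lengths are uniformly bounded. Hence this quantity
is finite, and is positive for $\Psi\ne0$, so it is a norm.

Let $H=\sum_Sw_SP_S$, where $P_S$ is an optimal test on $S$ for the
given state. By (\ref{rule}), every $M$-vector satisfies
$\|H\Xi\|_y\le(yT)_M\le zy_M$. It follows that
$\|H\Psi\|_y\le z\|\Psi\|_y$ for all $\Psi$, so every eigenvalue of $H$
is at most $z$. Letting $z$ decrease to $r(w)$ proves the first
assertion, and with it that (a) implies (c).

For the rest, a change of local bases lets us take every $U_i=I$. We
give the idle site, if there is one, dimension $d$. Let $\Phi_M$ be the
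product of copies of $\Phi$ on the pairs of $M$. All the matrices
above are now multiples of the identity, and the contraction gives
exactly
\[
Q_S\Phi_M=d^{\,c(S,M)-|S|}\,\Phi_{S*M}.
\]
By the Perron--Frobenius theorem there is a nonzero vector $v\ge0$
with $Tv=r(w)v$. The vector $\sum_Mv_M\Phi_M$ is nonzero, because each
$\Phi_M$ is nonzero and has nonnegative coordinates. It is an
eigenvector of $\sum_Sw_SQ_S$ with eigenvalue $r(w)$. An idle site
does not change the eigenvalues, so together with the first assertion
this gives
\begin{equation}
\max_\sigma\sum_Sw_S\tr(\sigma Q_S)=r(w).
\label{attained}
\end{equation}
Separation, applied to the compact convex set of vectors
$(\tr\sigma Q_S)_S$, shows that (c) implies (b). Finally, (b) implies
(a) by the definition of $F_S$. \done

\medskip
The exact formula also tells us when the matching bound is attained.
The values for complete and complete bipartite graphs are known
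\cite{all,jsz}, and we show that there are no other cases. A similar
classification occurs for randomly matchable graphs \cite{sum}.

\begin{corollary}
Let $G$ be a connected graph on $n\ge2$ sites of dimension $d$, with
$m$ edges and largest matching of size $\nu$, and let $\lambda=1/d$.
Then
\[
\max_\rho\sum_{e\in G}F_e(\rho)\le\frac{m+(d-1)\nu}{d},
\]
with equality if and only if $G$ is complete or complete bipartite.
\end{corollary}

\noindent\emph{Proof.}
Give weight one to $\{e\}$ for each $e\in G$, and weight zero to all
other $S$. The maximum is $r(w)$, and column $M$ of $T$ has sum
$(m+(d-1)|M\cap G|)/d$. Normalize the Perron vector $v$ to have sum
one. Then $r(w)$ is the average of the column sums with respect to $v$.
This gives the inequality, and shows that equality requires
$|M\cap G|=\nu$ throughout the support of $v$. Since $Tv=r(w)v$, this
support is closed under the moves $M\mapsto\{e\}*M$ with $e\in G$.

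Suppose that equality holds, and let $i,j,k,l$ be a path in $G$ on four
distinct vertices. Starting in the support, apply the moves $ij$ and
$kl$. The resulting matching contains both pairs. The move $jk$ then
replaces them by $jk$ and $il$, so $il$ must belong to $G$. By repeated
shortening, the ends of every path of odd length are adjacent. If $G$
is bipartite, it is therefore complete bipartite. Otherwise,
shortening an odd cycle gives a triangle, which lies in a maximal
clique. If this clique is not all of $G$, some outside vertex $i$ has a
neighbor $j$ in it. For any other vertex $l$ of the clique, a third
vertex $k$ gives a path $i,j,k,l$, so $i$ is adjacent to $l$. This
contradicts maximality, and hence $G$ is complete.

Conversely, it suffices to find a nonempty set of matchings, closed
under the moves, on which $|M\cap G|=\nu$. The corresponding block of
$T$ then has constant column sums, equal to the bound. For a complete
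graph take all $M$. For a complete bipartite graph with classes of
sizes $a\le b$, take all $M$ that match every vertex of the first class
into the second. \done

\subsubsection{Interference from several slits:}

The results apply to ordinary interference without any hypothesis
about how slits act on spin. Put
$\ket1=(\ket++i\ket-)/\sqrt2$ and $\ket0=(\ket+-i\ket-)/\sqrt2$. Then
(\ref{pair}) becomes
\[
\ket{\psi_{ij}}=\frac{e^{i\phi}\ket1\ket0+e^{-i\phi}\ket0\ket1}{\sqrt2},
\qquad\phi=\alpha_i-\alpha_j .
\]
If $0$ and $1$ are read as occupation numbers, this is the state of one
particle shared between two slits.

Accordingly, let each site be the bosonic mode of one slit, with a
finite cutoff on its occupation. For a group $e$ of $k$ slits, consider
\[
\psi_\theta=k^{-1/2}\sum_{j\in e}e^{i\theta_j}\ket{1_j},
\]
where $\ket{1_j}$ has one particle at slit $j$ and none at the other
slits of $e$. Its reduced state on $a$ of the slits has nonzero
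eigenvalues $a/k$ and $1-a/k$, so it is admissible with
$\lambda_e=1-1/k$.

Let $p_e$ be the probability that $e$ contains exactly one particle.
The average of $\langle\psi_\theta|\rho_e|\psi_\theta\rangle$ over the
phases is $p_e/k$. We may therefore write its maximum as
$p_e[1+(k-1)V_e]/k$, with $0\le V_e\le1$. For two slits, $V_e$ is the
usual visibility of the one-particle fringes. Corollary \ref{poly}
shows that, for every state of the beam, the numbers
\begin{equation}
b_e=\max\big\{p_e[1+(k-1)V_e]-(k-1),\ 0\big\},\qquad k=|e|,
\label{fringe}
\end{equation}
lie in the packing polytope, since $0\le b_e\le x_e$. Theorem
\ref{main} bounds the coincidence fringes of disjoint groups as well.

For example, take $k+1$ slits and all groups of size $k\ge2$. Any two
groups meet, so $\sum_eb_e\le1$. One particle in a uniform
superposition has $p_e=k/(k+1)$ and $V_e=1$. Hence $b_e=1/(k+1)$, and
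equality holds. For the three slits considered in \cite{ohara}, the
probabilities of finding $\psi_{12}$, $\psi_{23}$ and $\psi_{13}$ have
sum at most $2$, and with suitable phases this superposition gives
$2/3$ for each.

\medskip\noindent
Notes: (1) Suppose that the state has at most $q$ particles, and that
we use only test vectors with exactly one particle. Then $M$ in
Theorem \ref{main} can be restricted to packings of size at most $q$.
Indeed, all the operators in (\ref{square}) preserve particle number,
and tests with $|S_t|>q$ vanish and can be discarded. On the range of
$P_s$, the remaining sites carry at most $q-|S_s|$ particles, so the
induction gives $|M_s|\le q-|S_s|$. For $m$ pairs this yields
$2\sum_eP_e\le m+q$ on that subspace. This is the Laplacian bound of
\cite{bbkl}, with an arbitrary phase on each edge.

(2) Nested groups cannot be allowed. A Bell state on sites $1,2$ and a
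GHZ state on sites $1,2,3$ both have threshold $1/2$. For the standard
choices of these states, the sum of the two projectors has norm
$1+1/\sqrt2$, whereas (\ref{first}) would give $3/2$.

\subsection{Conclusion}

The coupling principle is the extreme case of a general inequality.
Every quantum state admits a random packing that bounds all joint
tests of entanglement on a non-nested family of groups. For single
groups, the resulting polytope accounts for every linear constraint on
the excess fidelities. For joint tests, the exponent
$\lceil j/2\rceil$ is optimal for every number $j$ of uncoupled groups.
For maximally entangled pairs, the attainable probabilities are
determined by the matrix (\ref{matrix}), and are reached with one
rotation per slit.

The random packing gives upper bounds. It is not a hidden-variable
model that reproduces all measurement statistics, and it does not
decide whether a particle follows a definite route. The analogue of
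the exact formula (\ref{attained}) for groups of three or more sites
remains open.

\end{document}
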